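\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_+^n}
\newcommand{\Tt}{\tilde{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\begin{document}

\title[Null spaces of characteristic functions]{Hypercontractions and null spaces of characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

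\begin{abstract}
Bhattacharjee, Das and Sarkar proved that the characteristic function of a pure $m$-hypercontractive $n$-tuple is a complete unitary invariant. We find the exact range in which its null spaces alone determine the tuple up to shift summands. For $m>n$ they always do. For $m\leq n$ they do so for all tuples of finite defect and corank $c$ if and only if
\[
c+2\leq \sum_{0\leq b\leq (n-m)/2}\binom{2n-m-1-2b}{n-1},
\]
and finiteness of the defect cannot be omitted. This includes commuting row contractions. The proof rests on a sharp rigidity theorem for submodules of vector-valued Hardy-Sobolev spaces on the ball, which assumes no boundary regularity.
\end{abstract}

\maketitle

\section{Introduction}

The model theory of Sz.-Nagy and Foias \cite{NF} replaces a pure contraction by an operator-valued inner function on the disc, its characteristic function. Two pure contractions are unitarily equivalent exactly when their characteristic functions \textit{coincide}, that is, differ by constant unitary factors on the left and on the right. Multiplication by an inner function is injective, so in this theory the kernel of the multiplication operator carries no information.

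Agler \cite{Ag} and M\"uller and Vasilescu \cite{MV} constructed analogous models for hypercontractions. Characteristic functions were developed for commuting row contractions by Bhattacharyya, Eschmeier and Sarkar \cite{BES,BES2}, and for hypercontractions by Olofsson \cite{Ol} and Eschmeier \cite{Es}. Bhattacharjee, Das and Sarkar \cite{BDS} then attached to each pure $m$-hypercontraction $T$ an explicit partially isometric multiplier $\Phi_T$, and proved that its coincidence class is a complete unitary invariant. Later work has enlarged the class of kernels. Bhattacharyya and Jindal \cite{BJ} treat kernels with a complete Nevanlinna-Pick factor, and Gu, Luo, Tsikalas and Zhou \cite{GLTZ} characterize the admissible pairs of kernels for which characteristic functions exist.

In this paper we strengthen the classification theorem of \cite{BDS} by reducing the invariant. Outside the classical case, $\Phi_T$ typically has large null spaces, and we ask whether these already determine $T$. In particular, can the constant unitary on the left be replaced by an arbitrary injective map, depending in an arbitrary way on the point?

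To state the answer we need some notation. Let $m,n\geq1$ be integers, and let $\B$ be the open unit ball of $\C^n$. All Hilbert spaces are separable. For a commuting tuple $T=(T_1,\ldots,T_n)$ on $\clh$, put $\sigma_T(X)=\sum_iT_iXT_i^*$. Then $T$ is a \textit{pure $m$-hypercontraction} if $(\mathrm{id}-\sigma_T)^p(I)\geq0$ for $p=1,m$, and $\sigma_T^k(I)\to0$ strongly. We write
\[
D_{T^*}=[(\mathrm{id}-\sigma_T)^m(I)]^{1/2},\qquad \cld_{T^*}=\overline{\operatorname{ran}}\,D_{T^*},
\]
and call $\dim\cld_{T^*}$ the \textit{defect} of $T$. Let $\bH_m(\cld)$ be the space of $\cld$-valued analytic functions on $\B$ with reproducing kernel $(1-\la z,w\ra)^{-m}I_{\cld}$. A \textit{shift summand} of $T$ is a direct summand unitarily equivalent to $M_z=(M_{z_1},\ldots,M_{z_n})$ on $\bH_m=\bH_m(\C)$. The characteristic function $\Phi_T$ is a multiplier from the Drury-Arveson space $\bH_1(\cle_T)$ to $\bH_m(\cld_{T^*})$; its definition is recalled in Section \ref{sec-prel}. The \textit{corank} of $T$ is
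\[
c(T)=\min_{w\in\B}\dim\bigcap_{i=1}^n\ker(T_i-w_i)^*=\min_{w\in\B}\dim\ker\Phi_T(w)^*.
\]

We say that $\Phi_T$ and $\Phi_{\Tt}$ are \textit{null equivalent} if there is a unitary $\tau:\cle_{\Tt}\to\cle_T$ such that
\[
\ker M_{\Phi_{\Tt}}=\ker M_{\Phi_T\tau}.
\]
This holds as soon as $\ker\Phi_{\Tt}(z)=\ker\Phi_T(z)\tau$ for all $z$ in some non-empty open set. Finally, for $m\leq n$ we set
\[
N_{m,n}=\sum_{0\leq b\leq(n-m)/2}\binom{2n-m-1-2b}{n-1}.
\]

Our main result, Theorem \ref{thm-main}, applies to every pure $m$-hypercontraction $T$ such that
\begin{equation}\label{eq-range}
m>n,\quad\text{or}\quad m\leq n,\ \ \dim\cld_{T^*}<\infty\ \text{ and }\ c(T)\leq N_{m,n}-2.
\end{equation}
It says that if $\Tt$ is any pure $m$-hypercontraction, and neither tuple has a shift summand, then
\[
T\cong\Tt\quad\Longleftrightarrow\quad\Phi_T\text{ and }\Phi_{\Tt}\text{ are null equivalent}.
\]
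A shift summand only adds a zero block to $\Phi_T$, and in general the conclusion holds up to such summands. Theorem \ref{thm-sharp} shows that \eqref{eq-range} is optimal. For every $m\leq n$ there are counterexamples of finite defect and of any given corank $c\geq N_{m,n}-1$, and there are counterexamples of infinite defect and corank zero. For example, $N_{1,3}=7$. So for row contractions with three entries and no shift summand, the null spaces always determine a tuple of defect at most $6$, but need not determine one of defect $7$.

Null equivalence makes the ranges of $M_{\Phi_T}$ and $M_{\Phi_{\Tt}}$ unitarily equivalent as modules, so the problem is one of rigidity of submodules. For $m>n$ this is the known rigidity of Bergman submodules (Richter \cite{Ri}, Putinar \cite{Pu}, Guo, Hu and Xu \cite{GHX}, Douglas and Sarkar \cite{DS}), and we only repeat the short argument. For $m=n$ we have $N_{n,n}=1$, and \eqref{eq-range} is never satisfied. Our contribution is the range $m<n$. Earlier results here concern special submodules, such as nested submodules of the scalar Drury-Arveson space \cite[Corollary 5.5]{GHX}; see also \cite{WZZ} for submodules of finite codimension. The number $N_{m,n}$ counts the squares of one sign in $(1-|z|^2)^{n-m+1}$. In this respect our theorem is related to the rank estimates of D'Angelo and Lebl \cite{DL} and of Al Helal and Lebl \cite{AL} for real-analytic multiples of such powers. Our functions, however, need not be continuous at any boundary point.

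Section \ref{sec-prel} reduces the problem to isometric module maps. In Section \ref{sec-jets} we show that these maps preserve certain boundary jets with $N_{m,n}$ entries, and that a small corank therefore forces a differential equation. Section \ref{sec-rigid} derives rigidity from this equation by rescaling at the boundary. Section \ref{sec-inv} contains the main theorem, and Section \ref{sec-ex} the counterexamples and the case of row contractions.

\section{Preliminaries and module maps}\label{sec-prel}

Write $(m)_k=m(m+1)\cdots(m+k-1)$, with $(m)_0=1$, and $\rho_m(\alpha)=(m)_{|\alpha|}/\alpha!$ for $\alpha\in\Zp$. A \textit{submodule} of $\bH_m(\cld)$ is a closed $M_z$-invariant subspace $\cls$, and we put $\cls(w)=\{f(w):f\in\cls\}$. A \textit{module map} is a bounded operator that intertwines the coordinate multiplications. We often use \textit{polarization}: a function analytic in $(z,\bar w)$ is determined by its values for $w=z$.

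Let $T$ be a pure $m$-hypercontraction on $\clh$. By \cite{MV}, the formula
\[
(\Pi h)(z)=D_{T^*}\Big(I-\sum_iz_iT_i^*\Big)^{-m}h
\]
defines an isometry $\Pi:\clh\to\bH_m(\cld_{T^*})$ with $\Pi T_i^*=M_{z_i}^*\Pi$. So $\cls_T=(\Pi\clh)^\perp$ is a submodule, and $T$ is unitarily equivalent to the compression of $M_z$ to $\cls_T^\perp$. Put $C_Th=(\sqrt{\rho_{m-1}(\alpha)}D_{T^*}T^{*\alpha}h)_{\alpha\in\Zp}$ and
\[
\cle_T=\Big\{(x,y)\in\clh^n\oplus l^2(\Zp,\cld_{T^*}):\ \sum_iT_ix_i+C_T^*y=0\Big\}.
\]
The characteristic function of \cite{BDS} is, up to a constant unitary on the right,
\begin{equation}\label{eq-Phi}
\Phi_T(z)(x,y)=\sum_\alpha\sqrt{\rho_{m-1}(\alpha)}\,y_\alpha z^\alpha+\sum_iz_i(\Pi x_i)(z)\qquad((x,y)\in\cle_T).
\end{equation}

\begin{Theorem}[{\cite[Theorems 3.1 and 3.2]{BDS}}]\label{thm-BDS}
The operator $M_{\Phi_T}:\bH_1(\cle_T)\to\bH_m(\cld_{T^*})$ is a partial isometry with range $\cls_T$. Two pure $m$-hypercontractions $T$ and $\Tt$ are unitarily equivalent if and only if $\Phi_{\Tt}=\tau_*\Phi_T\tau$ for some constant unitaries $\tau$ and $\tau_*$.
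\end{Theorem}

The joint eigenvectors of $M_z^*$ with eigenvalue $\bar w$ are the kernel functions at $w$. This explains the two expressions for the corank, and gives
\[
c(T)=\min_{w\in\B}\dim\big(\cld_{T^*}\ominus\cls_T(w)\big).
\]
Let $\cld_{T^*}^\circ$ be the closed span of the spaces $\cls_T(w)$, and let $T^\circ$ be the compression of $M_z$ to $\bH_m(\cld_{T^*}^\circ)\ominus\cls_T$. Then
\begin{equation}\label{eq-split}
T\cong T^\circ\oplus\big(M_z\text{ on }\bH_m(\cld_{T^*}\ominus\cld_{T^*}^\circ)\big).
\end{equation}
Since also $\cls_{T\oplus M_z}=\cls_T\oplus\{0\}$, the tuple $T$ has no shift summand if and only if $\cld_{T^*}^\circ=\cld_{T^*}$.

If $\Phi_T$ and $\Phi_{\Tt}$ are null equivalent, then $M_{\Phi_T\tau}$ and $M_{\Phi_{\Tt}}$ are partial isometries with the same kernel. Hence
\begin{equation}\label{eq-U}
U(\Phi_T\tau u)=\Phi_{\Tt}u\qquad(u\in\bH_1(\cle_{\Tt}))
\end{equation}
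defines a unitary module map $U:\cls_T\to\cls_{\Tt}$.

Consider therefore a submodule $\cls\subseteq\bH_m(\cld)$ and an isometric module map $U:\cls\to\bH_m(\tilde\cld)$. We call $U$ \textit{constant} if $(Uf)(z)=Vf(z)$ for an isometry $V$ defined on the closed span of the spaces $\cls(w)$. For this it suffices that
\begin{equation}\label{eq-pointwise}
\|(Uf)(z)\|=\|f(z)\|\qquad(f\in\cls,\ z\in\B),
\end{equation}
because polarization then gives $\la(Uf)(z),(Ug)(w)\ra=\la f(z),g(w)\ra$.

If $m>n$, then the norm $\|\cdot\|_m$ of $\bH_m$ is the $L^2$-norm of a multiple of the measure $(1-|z|^2)^{m-n-1}dV$. Since $\la z^\alpha f,z^\beta f\ra_m=\la z^\alpha Uf,z^\beta Uf\ra_m$, the integrable function $\|f(z)\|^2-\|Uf(z)\|^2$ annihilates every $z^\alpha\bar z^\beta$. So it vanishes, by the Stone-Weierstrass theorem. We obtain the following known fact (cf. \cite{Ri,Pu,GHX,DS}).

\begin{Proposition}\label{prop-Bergman}
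If $m>n$, then every isometric module map from a submodule of $\bH_m(\cld)$ into $\bH_m(\tilde\cld)$ is constant.
\end{Proposition}

For $m\leq n$ we shall use two formulas. Let $\nu$ be the normalized surface measure on the sphere $\Sp=\partial\B$, and let $f=\sum f_k$ be the homogeneous expansion. From $\|z^\alpha\|_\mu^2=\alpha!/(\mu)_{|\alpha|}$ we get
\begin{equation}\label{eq-norm}
\|f\|_\mu^2=\sum_k\frac{(n)_k}{(\mu)_k}\|f_k\|_{L^2(\nu)}^2
\end{equation}
and the familiar identity (cf. \cite{GR})
\begin{equation}\label{eq-step}
\sum_i\|z_if\|_\mu^2-\|f\|_\mu^2=\frac{n-\mu}{\mu}\|f\|_{\mu+1}^2.
\end{equation}
By \eqref{eq-step}, the map $U$ is isometric for each of the norms $\|\cdot\|_\mu$, $\mu=m,\ldots,n$. For these $\mu$, the weight $(n)_k/(\mu)_k$ is a polynomial in $k$ of degree exactly $n-\mu$.

\section{Boundary jets and differential equations}\label{sec-jets}

In this section and the next we assume $m<n$, and we put $j=n-m$ and $N=N_{m,n}$. We write $z=(z',z_n)$ and $\beta=(\beta',\beta_n)$, and give $\beta\in\Zp$ the \textit{weight} $[\beta]=|\beta'|+2\beta_n$. Counting according to the value of $\beta_n$, we find that
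\[
N=\#\{\beta\in\Zp:[\beta]\leq j\}.
\]

The operators $\partial_a=\partial/\partial z_a$ and $L_{ab}=\bar z_a\partial_b-\bar z_b\partial_a$ commute with one another. We call a product of them a \textit{word}. Each factor $L_{ab}$ contributes $1$ to the weight of a word, and each factor $\partial_a$ contributes $2$. The first two lemmas belong to the standard boundary theory of Hardy-Sobolev spaces (cf. \cite{AB}); we prove the form that we need.

\begin{Lemma}\label{lem-slice}
Let $h\in\bH_m(\cld)$, and let $D$ be a word of weight at most $j$ with $i$ factors $L_{ab}$. Then $\lambda\mapsto\bar\lambda^{-i}(Dh)(\lambda\zeta)$ belongs to the $\cld$-valued Hardy space of the disc for almost every $\zeta\in\Sp$. Moreover, $Dh$ has radial limits almost everywhere, and its radial maximal function is in $L^2(\nu)$.
\end{Lemma}

\begin{proof}
Let $D$ have $b$ factors $\partial_a$. Then $(Dh)(\lambda\zeta)=\bar\lambda^i\sum_k\lambda^{k-i-b}(Dh_k)(\zeta)$. We claim that, with norms in $L^2(\nu)$,
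\[
\|Dh_k\|^2\leq C(k+1)^{i+2b}\|h_k\|^2.
\]
We may take $h$ scalar. A computation on monomials gives $\|\partial_ah_k\|^2\leq k(k+n-1)\|h_k\|^2$, so we may also take $b=0$. Then $(Dh_k)(\zeta)$ is a derivative of order $i$ in directions orthogonal to $\zeta$. If $V$ is a unitary matrix with $Ve_n=\zeta$, it is therefore dominated by the coefficients in $h_k\circ V$ of the monomials $z^\alpha$ with $|\alpha|=k$ and $|\alpha'|=i$. The homogeneous polynomials of degree $k$ form an irreducible representation of the unitary group, of dimension $(n)_k/k!$. By Schur's orthogonality relations, the mean square over $V$ of such a coefficient is $(k!/\alpha!)\|h_k\|^2\leq k^i\|h_k\|^2$. This proves the claim.

By \eqref{eq-norm}, the squared Hardy norm of the slice function is integrable in $\zeta$. The remaining assertions follow from the theorems of Fatou and of Hardy and Littlewood on each slice.
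\end{proof}

For $\xi\in\C^{n-1}$, and for $z_n\neq0$, put
\[
\partial_\xi^\beta=\partial_n^{\beta_n}\prod_{a<n}(\partial_a+\xi_a\partial_n)^{\beta_a},\qquad\xi(z)=-\bar z'/\bar z_n.
\]
The word $D_\beta=\partial_n^{\beta_n}\prod_{a<n}L_{na}^{\beta_a}$ has weight $[\beta]$, and
\begin{equation}\label{eq-word}
(D_\beta h)(z)=\bar z_n^{|\beta'|}(\partial_{\xi(z)}^\beta h)(z).
\end{equation}
Hence for $[\beta]\leq j$ the \textit{boundary jets}
\[
\partial_*^\beta h(\zeta)=\lim_{s\to1}(\partial^\beta_{\xi(\zeta)}h)(s\zeta)
\]
exist almost everywhere. For $\zeta\in\Sp$ with $\zeta_n\neq0$, for $t>0$ and for $P=(x,y)\in\C^{n-1}\times\C$, define
\[
\delta_{\zeta,t}(P)=\zeta+\big(tx,\ t\,\xi(\zeta)\cdot x+t^2y\big),\qquad\Delta_t(P)=(tx,t^2y),
\]
where $\xi\cdot x=\sum\xi_ax_a$. Then $\delta_{\zeta,t}\Delta_s=\delta_{\zeta,st}$ and $\la\delta_{\zeta,t}P,\zeta\ra=1+t^2y\bar\zeta_n$. Consequently
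\begin{equation}\label{eq-psi}
1-|\delta_{\zeta,t}P|^2=t^2\psi_\zeta(P,P)+O(t^3),
\end{equation}
where, for $Q=(\tilde x,\tilde y)$,
\[
\psi_\zeta(P,Q)=-y\bar\zeta_n-\bar{\tilde y}\zeta_n-\la x,\tilde x\ra-(\xi(\zeta)\cdot x)\overline{(\xi(\zeta)\cdot\tilde x)}.
\]
The domain $\Omega_\zeta=\{P:\psi_\zeta(P,P)>0\}$ is convex and invariant under every $\Delta_t$. For small $t$, the map $\delta_{\zeta,t}$ sends any given compact subset of $\Omega_\zeta$ into $\B$. For $\eta\in\C^{n-1}$, the chain rule gives
\begin{equation}\label{eq-chain}
(\partial_x+\eta\partial_y)^{\beta'}\partial_y^{\beta_n}(h\circ\delta_{\zeta,t})=t^{[\beta]}\big(\partial^\beta_{\xi(\zeta)+t\eta}h\big)\circ\delta_{\zeta,t}.
\end{equation}
The balls $B(\zeta,t)=\{\omega\in\Sp:|1-\la\omega,\zeta\ra|<t^2\}$ have measure comparable to $t^{2n}$, and the Lebesgue differentiation theorem holds for them \cite[Chapter 5]{Ru}. Lebesgue points and density points will refer to these balls.

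\begin{Lemma}\label{lem-adm}
Let $h\in\bH_m(\cld)$ and $[\beta]\leq j$. For almost every $\zeta$,
\[
\big(\partial^\beta_{\xi(\zeta)+t\eta}h\big)(\delta_{\zeta,t}P)\longrightarrow\partial_*^\beta h(\zeta)\qquad(t\to0),
\]
locally uniformly in $(P,\eta)\in\Omega_\zeta\times\C^{n-1}$.
\end{Lemma}

\begin{proof}
Let $u=D_\beta h$, extended to $\Sp$ by radial limits, and put
\[
u_k^*(\omega)=\sup_{1-1/k<s<1}\|u(s\omega)-u(\omega)\|.
\]
By Lemma \ref{lem-slice}, almost every $\zeta$ is a Lebesgue point of $u|_{\Sp}$ and of all $u_k^*$, and satisfies $u_k^*(\zeta)\to0$. Fix such a $\zeta$. For compact $K\subset\Omega_\zeta$, the set $\delta_{\zeta,t}K$ lies in
\[
\{s\omega:1-Ct^2<s<1,\ \omega\in B(\zeta,Ct)\}.
\]
The volume of this box and the real Jacobian of $\delta_{\zeta,t}$ are both comparable to $t^{2n+2}$. Hence $u\circ\delta_{\zeta,t}-u(\zeta)\to0$ in $L^1_{\mathrm{loc}}(\Omega_\zeta)$.

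This function has the form $\sum_{|\gamma|\leq j}\bar P^\gamma a_{\gamma,t}(P)$ with $a_{\gamma,t}$ analytic. Each $a_{\gamma,t}$ is recovered from it by a fixed differential operator with polynomial coefficients, and equals its own convolution with a radial mollifier. So $a_{\gamma,t}\to0$ locally uniformly. Replacing $\bar P$ by an independent variable $\bar Q$ and using \eqref{eq-word}, we obtain
\[
\bar w_n^{|\beta'|}(\partial_{\xi(w)}^\beta h)(\delta_{\zeta,t}P)\to u(\zeta),\qquad w=\delta_{\zeta,t}Q,
\]
locally uniformly in $(P,Q)\in\Omega_\zeta\times\C^n$. Now let $w$ be the multiple of $(-\overline{\xi(\zeta)+t\eta},1)$ with $\la w,\zeta\ra=1$. Then $\xi(w)=\xi(\zeta)+t\eta$. Also $w-\zeta$ is $O(t)$ and orthogonal to $\zeta$, so $w=\delta_{\zeta,t}Q$ with $Q$ bounded. The lemma follows.
\end{proof}

Now let $\cls\subseteq\bH_m(\cld)$ be a submodule and $U:\cls\to\bH_m(\tilde\cld)$ an isometric module map. On $\cld\oplus\tilde\cld$ we use the indefinite form
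\[
\la u\oplus v,\tilde u\oplus\tilde v\ra_J=\la u,\tilde u\ra-\la v,\tilde v\ra.
\]

\begin{Lemma}\label{lem-Gram}
Let $f,g\in\cls$, $F=f\oplus Uf$ and $G=g\oplus Ug$. If $[\beta]\leq j$ and $[\gamma]\leq j$, then $\la\partial_*^\beta F,\partial_*^\gamma G\ra_J=0$ almost everywhere on $\Sp$.
\end{Lemma}

\begin{proof}
Let $\clz_k$ be the space of smooth functions $v$ on $\B\setminus\{0\}$ such that
\[
\lim_{s\to1}\Big(s\frac d{ds}\Big)^i\int_{\Sp}\phi(\zeta)v(s\zeta)\,d\nu(\zeta)=0\qquad(0\leq i\leq k)
\]
for all polynomials $\phi$ in $\zeta,\bar\zeta$. This space is stable under conjugation, and under multiplication by $|z|^{-2}$ and by polynomials in $z,\bar z$. Put $R=\sum z_a\partial_a$. The fields $L_{ab}$ and $R-\bar R$ are complex linear combinations of infinitesimal rotations, so they preserve $\clz_k$, by integration by parts. The field $R+\bar R$ maps $\clz_k$ into $\clz_{k-1}$. Since $|z|^2\partial_a=\bar z_aR+\sum_bz_bL_{ba}$, so does $\partial_a$.

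We first check that $\la F,G\ra_J\in\clz_j$. For monomials $\phi_1,\phi_2$ in $z$, let
\[
a_l=\int_{\Sp}\la(\phi_1F)_l,(\phi_2G)_l\ra_J\,d\nu.
\]
By \eqref{eq-norm} and \eqref{eq-step}, we have $\sum l^j|a_l|<\infty$, and $\sum_la_l(n)_l/(\mu)_l=0$ for $\mu=m,\ldots,n$. Hence $\sum l^ia_l=0$ for $0\leq i\leq j$. This is what we need, because
\[
\int_{\Sp}\phi_1\bar\phi_2\,\la F(s\zeta),G(s\zeta)\ra_J\,d\nu=s^{-\deg\phi_1-\deg\phi_2}\sum_la_ls^{2l}.
\]

Next we claim that if $D$ and $E$ are words of total weight $k\leq2j$, then $\la DF,EG\ra_J\in\clz_{j-\lfloor k/2\rfloor}$. We use induction on the total number of factors. By symmetry we may write $D=YD_0$, where $Y$ is a single factor. Then
\[
\la DF,EG\ra_J=Y\la D_0F,EG\ra_J-\la D_0F,\bar YEG\ra_J.
\]
The first term is in the required space, by the induction hypothesis and the first paragraph. In the second term, $\bar Y$ differentiates only the coefficients of $E$. So $\bar YEG$ is a combination, with polynomial coefficients, of terms $E_0G$, where $E_0$ comes from $E$ by replacing one factor $L_{ab}$ by $\partial_a$ or $\partial_b$. The pair $D_0,E_0$ has fewer factors than $D,E$, and total weight at most $k$. This proves the claim.

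In particular, $\la D_\beta F,D_\gamma G\ra_J\in\clz_0$. By Lemma \ref{lem-slice}, the dilates of this function converge in $L^1(\nu)$ to its radial limit, which must therefore vanish.
\end{proof}

We now bring in the corank. Suppose that $\cld=\C^d$, that $f^1,\ldots,f^p\in\cls$ have linearly independent values at some point, and that
\begin{equation}\label{eq-count}
d-p\leq N-2.
\end{equation}
Put $F^k=f^k\oplus Uf^k$. By a \textit{solution} we mean a function $h=(h^1,\ldots,h^p)$ of the form $h^k=\la F^k,e\ra_J$, where $e\in\C^d\oplus\tilde\cld$.

Let $\cla$ be the algebra of analytic functions on $\B\times\C^{n-1}$ generated by the functions $(z,\xi)\mapsto\partial_\xi^\beta u(z)$, where $u\in\bH_m$ and $[\beta]\leq j$. It is an integral domain. Let $c\in\cla$. By Lemmas \ref{lem-slice} and \ref{lem-adm}, for almost every $\zeta$ the slice $\lambda\mapsto c(\lambda\zeta,\xi(\zeta))$ is in the Nevanlinna class, and $c(\delta_{\zeta,t}P,\xi(\zeta)+t\eta)$ converges locally uniformly to the radial limit $c_*(\zeta)$. Moreover,
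\begin{equation}\label{eq-nonzero}
c\neq0\quad\Longrightarrow\quad c_*\neq0\text{ almost everywhere}.
\end{equation}
Indeed, suppose that $c_*=0$ on a set of positive measure. Then the slices vanish identically for a set of $\zeta$ of positive measure. So the real-analytic function $c(z,\xi(z))$ is zero, and $c=0$ by polarization.

Fix $k$. By \eqref{eq-count}, the $p+N-1$ elements $f^1,\ldots,f^p$ and $\partial_\xi^\beta f^k$, $1\leq[\beta]\leq j$, of $\cla^d$ are linearly dependent over $\cla$. Since $f^1,\ldots,f^p$ are independent over $\cla$, there is a relation
\begin{equation}\label{eq-relation}
\sum_{1\leq[\beta]\leq j}c_\beta\,\partial_\xi^\beta f^k=\sum_{l=1}^pb_lf^l\qquad(c_\beta,b_l\in\cla)
\end{equation}
in which some $c_\beta$ is non-zero. By Lemma \ref{lem-Gram}, the boundary jets of the $Uf^l$ have the same Gram matrix as those of the $f^l$. So \eqref{eq-relation} holds almost everywhere on $\Sp$ with $Uf^l$ in place of $f^l$. By \eqref{eq-nonzero}, applied to each scalar component, it then holds on $\B\times\C^{n-1}$. Thus every solution satisfies \eqref{eq-relation}.

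Let $\ell\geq1$ be the largest weight of a $\beta$ with $c_\beta\neq0$, and let $I=\{\beta:[\beta]=\ell,\ c_\beta\neq0\}$. Choose $\alpha\in I$ with $\kappa=|\alpha|$ maximal. Then $|\alpha'|=2\kappa-\ell$ is maximal as well, and $1\leq\kappa\leq j$. Let $h$ be a solution, and write $h_t=h\circ\delta_{\zeta,t}$. We evaluate the relation at $(\delta_{\zeta,t}P,\xi(\zeta)+t\eta)$ and multiply by $t^\ell$. By \eqref{eq-chain}, for almost every $\zeta$,
\[
\sum_{\beta\in I}\big((c_\beta)_*(\zeta)+o(1)\big)(\partial_x+\eta\partial_y)^{\beta'}\partial_y^{\beta_n}h_t^k=\sum_l\sum_{|\gamma|\leq j}O(t)\,\partial^\gamma h_t^l.
\]
Here $\partial^\gamma$ acts in $(x,y)$, and the coefficients $o(1)$ and $O(t)$ are locally uniform in $(P,\eta)$ and independent of $h$. Extract the coefficient of $\eta^{\alpha'}$ by integrating over the torus $|\eta_1|=\cdots=|\eta_{n-1}|=1$. All operators on the left have order at most $\kappa$. Only the one with $\beta=\alpha$ contains $\eta^{\alpha'}$, and there its coefficient is $\partial_y^\kappa$. Since $(c_\alpha)_*(\zeta)\neq0$ almost everywhere, we arrive at the following statement.

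\begin{Proposition}\label{prop-pde}
Assume \eqref{eq-count}. For almost every $\zeta$ and each $k$ there is $\kappa\in\{1,\ldots,j\}$ such that all solutions $h$ satisfy
\begin{equation}\label{eq-pde}
\partial_y^\kappa h_t^k=\sum_{|\gamma|\leq\kappa}\varepsilon_{\gamma,t}\,\partial^\gamma h_t^k+t\sum_{l=1}^p\sum_{|\gamma|\leq j}b_{l,\gamma,t}\,\partial^\gamma h_t^l.
\end{equation}
The coefficients do not depend on $h$. As $t\to0$, the $\varepsilon_{\gamma,t}$ tend to zero and the $b_{l,\gamma,t}$ stay bounded, uniformly on compact subsets of $\Omega_\zeta$.
\end{Proposition}

\section{Rigidity of isometric module maps}\label{sec-rigid}

We keep the notation and hypotheses of Proposition \ref{prop-pde}, and study the matrix
\[
r(z,w)=\big(\la F^k(z),F^l(w)\ra_J\big)_{k,l=1}^p.
\]
Its columns are solutions as functions of $z$, and $r(z,w)^*=r(w,z)$. We shall show that $r$ vanishes to infinite order at almost every point of a spherical cap, and deduce \eqref{eq-pointwise}.

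For a matrix function $q(P,Q)$, let $\|q\|_K$ be the largest modulus of an entry on $K\times K$. Changes of variable act on both arguments, and we write $r_t=r\circ\delta_{\zeta,t}$. Put $y_*=4n$, $|x|_\infty=\max_a|x_a|$, and
\[
K_0=\{|x|_\infty\leq2,\ |y-y_*|\leq1\},\qquad K_1=K_0\cap\{|x|_\infty\leq1/2\}.
\]
For $\zeta=-e_n$ we have $\psi_\zeta(P,P)=2\operatorname{Re}y-|x|^2$. So there is an open cap $\Gamma\subset\Sp$ around $-e_n$ such that $\operatorname{Re}\zeta_n<-1/2$ and $\psi_\zeta(P,P)\geq1$ for all $\zeta\in\Gamma$ and $P\in K_0$. Call $\zeta\in\Gamma$ \textit{good} if Proposition \ref{prop-pde}, and Lemmas \ref{lem-adm} and \ref{lem-Gram} for $F^1,\ldots,F^p$, hold at $\zeta$. Almost every point of $\Gamma$ is good.

The first step is an estimate of Cauchy-Kovalevskaya type, which we prove by Nagumo's method \cite{Na}.

\begin{Lemma}\label{lem-CK}
Let $\zeta$ be good, and let $K\subset\Omega_\zeta\cap\{|x|_\infty\leq1\}$ be compact. There are a compact set $\tilde K\subset\Omega_\zeta$ and a constant $C$ such that, for small $t$,
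\[
\|r_t\|_K\leq C\|r_t\|_{K_0}+Ct\|r_t\|_{\tilde K}.
\]
\end{Lemma}

\begin{proof}
It suffices to prove $\sup_K|h_t|\leq CA$ for all solutions $h$, where
\[
A=\sup_{K_0}|h_t|+t\sup_{\tilde K}|h_t|,\qquad\tilde K\supset K\cup K_0,
\]
and then to apply this in each argument of $r_t$.

Let $(x_0,y_0)\in K$, and put $y(s)=y_*+s(y_0-y_*)$ for $0\leq s\leq1$. For $0<\epsilon<1/4$, define
\[
\ell(x,s)=\epsilon(2-s)-|x-x_0|_\infty,\qquad\Lambda=\{(x,s):\ell(x,s)>0\}.
\]
Since $\Omega_\zeta$ is convex, we can choose $\epsilon$ and $\tilde K$, independently of $(x_0,y_0)$, so that $\tilde K$ contains the $\epsilon$-neighbourhood of all points $(x,y(s))$ with $(x,s)\in\Lambda$. Below, functions are evaluated at these points.

Let $v$ be $h_t^k$ minus its Taylor polynomial in $y$ at $y_*$ of degree $\kappa-1$. By \eqref{eq-pde} and Cauchy's estimates,
\[
|\partial_y^\kappa v|\leq o(1)\sum_{|\gamma|\leq\kappa}|\partial^\gamma v|+CA\qquad\text{on }\Lambda.
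\]
Let $M=\sup_\Lambda\ell^{\kappa+1}|\partial_y^\kappa v|$, which is finite. Repeated integration in $s$ gives $|\partial_y^bv|\leq CM\ell^{-b-1}$ for $0\leq b\leq\kappa$. Cauchy's estimates in $x$, on polydiscs of radius $\ell/2$, then give $|\partial^\gamma v|\leq CM\ell^{-|\gamma|-1}$ for $|\gamma|\leq\kappa$. As $\ell\leq1$, it follows that $M\leq o(1)M+CA$. So $M\leq CA$ for small $t$. Since $\ell(x_0,1)=\epsilon$, we conclude that $|h_t^k(x_0,y_0)|\leq CA$.
\end{proof}

Let $\clp$ be the space of $p\times p$ matrix functions $q(P,Q)$ which are polynomials of degree less than $j$ in each of $y$ and $\bar{\tilde y}$, with coefficients analytic in $(x,\bar{\tilde x})$ for $|x|_\infty,|\tilde x|_\infty<1$. Suppose that scalar multiples of $r_t$ converge locally uniformly on $(\Omega_\zeta\cap\{|x|_\infty<1\})^2$ along a sequence $t\to0$. By \eqref{eq-pde} and symmetry, the limit is annihilated by $\partial_y^j$ and $\bar\partial_{\tilde y}^j$. So it extends to an element of $\clp$.

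Write $q\in\clp$ as $\sum_{i\geq0}q_i$, where $q_i\circ\Delta_t=t^iq_i$; we say that $q_i$ has \textit{weighted degree} $i$. There is a constant $C_0$, depending only on $n$ and $j$, such that
\begin{equation}\label{eq-qi}
\|q_i\|_{K_0}\leq C_0^{i+1}\|q\|_{K_1}.
\end{equation}
To see this, let $K_2=\{|x|_\infty\leq1/2,\ |y|\leq1\}$. The bound on the degrees gives $\|q\|_{K_2}\leq C\|q\|_{K_1}$, Cauchy's estimates give $\|q_i\|_{K_2}\leq\|q\|_{K_2}$, and $K_0\subset\Delta_CK_2$. From \eqref{eq-qi} we get a three-scale inequality, of the kind used in the study of isolated singularities (cf. \cite{Si}).

\begin{Lemma}\label{lem-three}
For each real $a\notin\mathbb{Z}$ there is $\theta\in(0,1/4)$ such that
\[
\|q\circ\Delta_\theta\|_{K_0}\leq\tfrac12\max\big\{\theta^a\|q\|_{K_1},\ \theta^{-a}\|q\circ\Delta_{\theta^2}\|_{K_1}\big\}\qquad(q\in\clp).
\]
\end{Lemma}

\begin{proof}
Let $A$ denote the maximum. Apply \eqref{eq-qi} to $q$ if $i>a$, and to $q\circ\Delta_{\theta^2}$ if $i<a$. In both cases $\theta^i\|q_i\|_{K_0}\leq C_0^{i+1}\theta^{|i-a|}A$. The sum over $i$ is at most $A/2$ when $\theta$ is small.
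\end{proof}

At a good point $\zeta$, define the order of vanishing
\[
s(\zeta)=\sup\{s:\|r_t\|_K=O(t^s)\text{ for every compact }K\subset\Omega_\zeta\}.
\]
By Lemma \ref{lem-adm}, $s(\zeta)\geq0$.

\begin{Proposition}\label{prop-flat}
$s(\zeta)=\infty$ for almost every $\zeta\in\Gamma$.
\end{Proposition}

\begin{proof}
Suppose not. Then there are a rational $a\notin\mathbb{Z}$ and a set $G$ of good points, of positive outer measure, such that
\[
a<s(\zeta)<b:=a+\tfrac14\qquad(\zeta\in G).
\]
Take $\theta$ from Lemma \ref{lem-three}. In Steps 1--3, $t$ runs through the powers of $\theta$. Put
\[
H_\zeta(t)=\|r\circ\delta_{\zeta,t}\|_{K_0},\qquad\hat H_\zeta(t)=\max\{H_\zeta(t),t^{a+1/2}\}.
\]
Let $\zeta\in G$, let $K\subset\Omega_\zeta$ be compact, and let $l\geq0$ be such that $\Delta_{\theta^l}K\subset\{|x|_\infty\leq1\}$. Since $s(\zeta)>a$, Lemma \ref{lem-CK} gives
\begin{equation}\label{eq-control}
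\|r_t\|_K\leq CH_\zeta(\theta^{-l}t)+O(t^{a+1}).
\end{equation}

\textit{Step 1: for each $\zeta\in G$ and all small $t$,}
\begin{equation}\label{eq-decay}
\hat H_\zeta(\theta t)\leq\theta^a\hat H_\zeta(t).
\end{equation}
As $\hat H_\zeta(t)=o(t^a)$, this holds for infinitely many $t$. If it also fails for infinitely many, then there is a sequence $t\to0$ such that it fails at $t$ and holds at $\theta t$. Along this sequence $\hat H_\zeta(\theta t)=H_\zeta(\theta t)>\theta^at^{a+1/2}$. By \eqref{eq-control} with $l=0$, the functions $r_t/H_\zeta(\theta t)$ are locally bounded on $(\Omega_\zeta\cap\{|x|_\infty<1\})^2$. A subsequence converges to some $q\in\clp$ with
\[
\|q\circ\Delta_\theta\|_{K_0}=1,\qquad\theta^a\|q\|_{K_1}\leq1,\qquad\theta^{-a}\|q\circ\Delta_{\theta^2}\|_{K_1}\leq1.
\]
This contradicts Lemma \ref{lem-three}.

After shrinking $G$, we may assume that \eqref{eq-decay} holds for all $\zeta\in G$ and all $t\leq t_0$, where $t_0$ is fixed. Choose $\zeta\in G$ which is a density point of the closure of $G$.

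\textit{Step 2: a non-zero polynomial limit.} The quantity $t^{-b}H_\zeta(t)$ is unbounded, since otherwise \eqref{eq-control} would give $s(\zeta)\geq b$. Taking its record values, we obtain a sequence $t\to0$ along which $H_\zeta(t)\geq t^b$ and
\[
H_\zeta(\theta^{-l}t)\leq\theta^{-lb}H_\zeta(t)\qquad(l\geq0,\ \theta^{-l}t\leq t_0).
\]
By \eqref{eq-control}, after passing to a subsequence, $r_t/H_\zeta(t)\to q$ locally uniformly on $\Omega_\zeta^2$. We have $\|q\|_{K_0}=1$. By \eqref{eq-pde}, each $q\circ\Delta_{\theta^{-l}}$ belongs to $\clp$, and its norm on $K_0$ is at most $\theta^{-lb}$. So \eqref{eq-qi} gives $\|q_i\|_{K_0}\leq C_0^{i+1}\theta^{l(i-b)}$ for all $l$. Hence $q$ is a polynomial of weighted degree at most $b$.

\textit{Step 3: $q=c\,\psi_\zeta^k$ for a constant matrix $c\neq0$, where $a\leq2k$ and $k<j$.} Let $P_0\in\partial\Omega_\zeta$. By \eqref{eq-psi}, the radial projection $\omega_t$ of $\delta_{\zeta,t}P_0$ onto $\Sp$ satisfies $\delta_{\zeta,t}^{-1}\omega_t\to P_0$ and $\omega_t\in B(\zeta,Ct)$. By the choice of $\zeta$, there are points $\zeta_t\in G\cap B(\omega_t,o(t))$. Then $\zeta_t-\omega_t=o(t)$ and $\la\zeta_t-\omega_t,\zeta\ra=o(t^2)$, so $P_t:=\delta_{\zeta,t}^{-1}\zeta_t\to P_0$. Now
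\[
\delta_{\zeta,t}^{-1}\delta_{\zeta_t,t}(x,y)=P_t+\big(x,\ y+t^{-1}(\xi(\zeta_t)-\xi(\zeta))\cdot x\big).
\]
The images of $K_0$ under these maps are uniformly bounded, and $\psi_\zeta(P,P)\geq1/2$ on them for small $t$, by \eqref{eq-psi}. So they lie in a fixed compact subset of $\Omega_\zeta$, and therefore $\hat H_{\zeta_t}(t)\leq CH_\zeta(t)$. By \eqref{eq-decay} at the point $\zeta_t$,
\[
H_{\zeta_t}(\theta^lt)\leq C\theta^{la}H_\zeta(t)\qquad(l\geq0).
\]
Since $\delta_{\zeta_t,\theta^lt}(0,y_*)=\delta_{\zeta,t}(P_t+(0,\theta^{2l}y_*))$, we obtain in the limit
\[
|q(P,P)|\leq C\theta^{la}\qquad\text{at }P=P_0+(0,\theta^{2l}y_*).
\]

Let $k$ be the least non-negative integer with $2k\geq a$. We have shown that, at every $P_0\in\partial\Omega_\zeta$, the polynomial $q(P,P)$ vanishes to order at least $k$ in the transversal direction $(0,1)$. Using $x$, $\operatorname{Im}y$ and $\psi_\zeta(P,P)$ as polynomial coordinates and then polarizing, we see that $\psi_\zeta^k$ divides $q$. The quotient has weighted degree at most $b-2k<1$, so it is a constant $c\neq0$. Finally, $k<j$ because $\partial_y^jq=0$.

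\textit{Step 4: the contradiction.} Let $F$ be one of $F^1,\ldots,F^p$. For all small $t>0$ put
\[
\Psi_t=t^{-k}\partial_{x_1}^k(F\circ\delta_{\zeta,t})=\big(\partial^{ke_1}_{\xi(\zeta)}F\big)\circ\delta_{\zeta,t}.
\]
As $k+1\leq j$, Lemma \ref{lem-adm} and \eqref{eq-chain} give $(\partial_x+\eta\partial_y)^{\beta'}(F\circ\delta_{\zeta,t})=O(t^{k+1})$ for $|\beta'|=k+1$, locally uniformly in $(P,\eta)$. Looking at the constant and linear terms in $\eta$, we see that all first derivatives of $\Psi_t$ are $O(t)$ on compact sets. So, for fixed $P\in\Omega_\zeta$,
\[
\Psi_{t/2}(P)-\Psi_t(P)=\Psi_t(\Delta_{1/2}P)-\Psi_t(P)=O(t).
\]
Summing a geometric series gives $\Psi_t(P)=\partial_*^{ke_1}F(\zeta)+O(t)$. By Lemma \ref{lem-Gram},
\[
\partial_{x_1}^k\bar\partial_{\tilde x_1}^kr_t(P,P)=O(t^{2k+1}).
\]
Along the sequence of Step 2 this is $o(H_\zeta(t))$, because $2k+1>b$. Hence $\partial_{x_1}^k\bar\partial_{\tilde x_1}^kq(P,P)=0$. But by Step 3 this derivative equals
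\[
(-1)^k(k!)^2(1+|\xi_1(\zeta)|^2)^kc\neq0.\qedhere
\]
\end{proof}

It remains to pass from the boundary to the interior. We use the Lusin-Privalov theorem \cite[Chapter III]{Ko}: an analytic function on the disc with non-tangential limit zero on a set of positive length vanishes identically.

Suppose that $s(\zeta)=\infty$ and that $\lambda\to1$ non-tangentially. With $t=|1-\lambda|^{1/2}$, the points $\delta_{\zeta,t}^{-1}(\lambda\zeta)$ eventually stay in a compact subset of $\Omega_\zeta$. By Cauchy's estimates, every derivative of $r$ at $(\lambda\zeta,\lambda\zeta)$ decays faster than any power of $1-|\lambda|$.

By Proposition \ref{prop-flat} and Fubini's theorem, almost every $\zeta\in\Gamma$ satisfies $s(\lambda\zeta)=\infty$ for all $\lambda$ in a subset $E$ of the circle of positive length. Fix such a $\zeta$, and put $u(\lambda)=f^1(\lambda\zeta)$, $v(\lambda)=(Uf^1)(\lambda\zeta)$ and
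\[
\chi(\lambda,\mu)=\la u(\lambda),u(\mu)\ra-\la v(\lambda),v(\mu)\ra.
\]
Let $u_1,\ldots,u_k$ be a basis, possibly empty, of the span of the components of $u$. Let $W$ denote the Wronskian. The differential operator $Dh=W(u_1,\ldots,u_k,h)$ has coefficients bounded by a power of $(1-|\lambda|)^{-1}$, and $Du=0$. Applying $D$ to $\chi$ in $\lambda$ and its conjugate in $\mu$, and setting $\mu=\lambda$, we get $-\|Dv(\lambda)\|^2$. So $Dv$ has non-tangential limit zero on $E$, and $Dv=0$. Thus the components of $v$ also lie in the span of $u_1,\ldots,u_k$, and
\[
\chi(\lambda,\mu)=\sum_{a,b}c_{ab}u_a(\lambda)\overline{u_b(\mu)}.
\]
Let $D_ah$ be the Wronskian $W(u_1,\ldots,u_k)$ with $u_a$ replaced by $h$. Applying $D_a$ and the conjugate of $D_b$ in the same way, we find that $c_{ab}|W(u_1,\ldots,u_k)|^2$ has non-tangential limit zero on $E$. This Wronskian is not identically zero, so $c_{ab}=0$. Therefore $\|f^1(z)\|=\|(Uf^1)(z)\|$ on a set of positive volume, and hence on all of $\B$.

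Finally, let $p=\max_w\dim\cls(w)$. This maximum is attained on a dense open set. So every non-zero $f^1\in\cls$ can be completed to a family $f^1,\ldots,f^p$ in $\cls$ whose values at some point are linearly independent. We have thus established \eqref{eq-pointwise}, and with it the following theorem.

\begin{Theorem}\label{thm-rigid}
Let $m<n$, and let $\cls$ be a submodule of $\bH_m(\C^d)$ such that
\[
d-\dim\cls(w)\leq N_{m,n}-2
\]
for some $w\in\B$. Then, for every Hilbert space $\tilde\cld$, every isometric module map from $\cls$ into $\bH_m(\tilde\cld)$ is constant.
\end{Theorem}

\section{Complete unitary invariants}\label{sec-inv}

We return to arbitrary $m$ and $n$. Note that the next theorem places no restriction on the defect or the corank of $\Tt$.

\begin{Theorem}\label{thm-main}
Let $T$ and $\Tt$ be pure $m$-hypercontractions. Assume that either $m>n$, or $m\leq n$ and $T$ has finite defect and corank at most $N_{m,n}-2$.

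If $\Phi_T$ and $\Phi_{\Tt}$ are null equivalent by means of $\tau$, then there is a constant unitary $\tau_*:\cld_{T^*}^\circ\to\cld_{\Tt^*}^\circ$ with $\Phi_{\Tt}=\tau_*\Phi_T\tau$, and $T^\circ\cong\Tt^\circ$.

If neither tuple has a shift summand, or if the two have the same finite defect, then the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $T$ and $\Tt$ are unitarily equivalent.
\item[\textup{(ii)}] $\Phi_T$ and $\Phi_{\Tt}$ coincide.
\item[\textup{(iii)}] There is a unitary $\tau$ with $\ker\Phi_{\Tt}(z)=\ker\Phi_T(z)\tau$ for all $z$ in a non-empty open set.
\item[\textup{(iv)}] $\Phi_T$ and $\Phi_{\Tt}$ are null equivalent.
\item[\textup{(v)}] $\Phi_{\Tt}(z)=X(z)\Phi_T(z)\tau(z)$ on an open ball $O\subseteq\B$, where $X$ is analytic with injective values and each $\tau(z)$ is unitary.
\item[\textup{(vi)}] There is a unitary module map from $\cls_T$ onto $\cls_{\Tt}$.
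\end{enumerate}
\end{Theorem}

\begin{proof}
Let $U:\cls_T\to\cls_{\Tt}$ be a unitary module map. By Proposition \ref{prop-Bergman} or Theorem \ref{thm-rigid}, it is given by a constant isometry $\tau_*$ on $\cld_{T^*}^\circ$. The range of $\tau_*$ is $\cld_{\Tt^*}^\circ$, since $U$ is onto. The unitary $I\otimes\tau_*$ intertwines the shifts and maps $\cls_T$ onto $\cls_{\Tt}$, so $T^\circ\cong\Tt^\circ$. Applied to the map \eqref{eq-U}, this proves the first assertion. Together with \eqref{eq-split}, it also proves that (vi) implies (i).

The equivalence of (i) and (ii) is Theorem \ref{thm-BDS}, and (ii) clearly implies (iii) and (v). By the identity theorem (iii) implies (iv), and by \eqref{eq-U} (iv) implies (vi).

Finally, assume (v). By polarization,
\[
\Phi_{\Tt}(z)\Phi_{\Tt}(w)^*=X(z)\Phi_T(z)\Phi_T(w)^*X(w)^*\qquad(z,w\in O).
\]
The reproducing kernel of $\cls_T$ is $\Phi_T(z)\Phi_T(w)^*/(1-\la z,w\ra)$, and likewise for $\Tt$. Hence multiplication by $X$ is a co-isometry from $\cls_T$ onto $\cls_{\Tt}$, both regarded as spaces of functions on $O$. It is injective, so (vi) holds.
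\end{proof}

When the characteristic functions have rank one, a single curvature form is a complete invariant, in the spirit of Cowen and Douglas \cite{CD}.

\begin{Corollary}
Let $T$ and $\Tt$ be pure $m$-hypercontractions without shift summands, and let $T$ satisfy \eqref{eq-range}. Suppose that on an open ball $O\subseteq\B$ both $\Phi_T(z)$ and $\Phi_{\Tt}(z)$ have rank one. Let $e$ and $\tilde e$ be vectors such that $\Phi_T(z)^*e$ and $\Phi_{\Tt}(z)^*\tilde e$ have no zeros on $O$. Then $T\cong\Tt$ if and only if
\[
\partial\bar\partial\log\|\Phi_T(z)^*e\|=\partial\bar\partial\log\|\Phi_{\Tt}(z)^*\tilde e\|\qquad(z\in O).
\]
\end{Corollary}

\begin{proof}
Put $\phi=e^*\Phi_T$ and $\tilde\phi=\tilde e^*\Phi_{\Tt}$. A different choice of $e$ multiplies $\phi$ by a non-vanishing analytic function. So the form depends only on the coincidence class, which proves necessity. Conversely, if the forms agree, then $\|\tilde\phi\|=\|u\phi\|$ on $O$ for a non-vanishing analytic function $u$. The map $f\mapsto\la f,e\ra|_O$ is injective on $\cls_T$, and identifies $\cls_T$ with the space whose kernel is $\phi(z)\phi(w)^*/(1-\la z,w\ra)$. The same holds for $\Tt$. By polarization, multiplication by $u$ is a unitary between these two spaces. So (vi) holds.
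\end{proof}

\section{Counterexamples and row contractions}\label{sec-ex}

We now show that \eqref{eq-range} cannot be relaxed. Throughout, $m\leq n$ and $j=n-m$.

\begin{Lemma}\label{lem-real}
Let $\cls\subseteq\bH_m(\cld)$ and $\tilde\cls\subseteq\bH_m(\tilde\cld)$ be non-zero submodules whose elements vanish on $\{z_1=0\}$, and let $U:\cls\to\tilde\cls$ be a unitary module map. Let $T$ and $\Tt$ be the compressions of $M_z$ to $\cls^\perp$ and $\tilde\cls^\perp$. Then $\cls_T=\cls$, $\cls_{\Tt}=\tilde\cls$, and $M_{\Phi_{\Tt}}=UM_{\Phi_T\tau}$ for some unitary $\tau$.
\end{Lemma}

\begin{proof}
The constants lie in $\cls^\perp$. So $D_{T^*}$ is the projection onto them, $\Pi$ is the inclusion, and $\cls_T=\cls$.

Next, $\bigcap_z\ker\Phi_T(z)$ is infinite-dimensional. Indeed, $\Pi^*$ maps the right side of \eqref{eq-Phi} to $\sum T_ix_i+C_T^*y$. Hence every pair $(x,y)$ for which that right side vanishes belongs to $\cle_T$. If $m=1$, take $x=0$ and any $y$ with $y_0=0$. If $m\geq2$, then $n\geq2$. In this case take $x=(0,z_2^ke,0,\ldots,0)$ with $e\in\cld$ and $k\geq0$, and choose $y$ to cancel the term $z_2^{k+1}e$. The same statements hold for $\Tt$.

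The module map $UM_{\Phi_T}$ is multiplication by a function $\Psi$, and the values of $\Psi$ have the same common kernel as those of $\Phi_T$. Both $M_\Psi$ and $M_{\Phi_{\Tt}}$ are partial isometries onto $\tilde\cls$, so $\Psi(z)\Psi(w)^*=\Phi_{\Tt}(z)\Phi_{\Tt}(w)^*$. Thus $\Phi_{\Tt}(w)^*e\mapsto\Psi(w)^*e$ defines a unitary between the orthogonal complements of the two common kernels. It extends to a unitary $\tau:\cle_{\Tt}\to\cle_T$, and $\Phi_{\Tt}=\Psi\tau$.
\end{proof}

\begin{Theorem}\label{thm-sharp}
Let $m\leq n$. In each of the following cases there are pure $m$-hypercontractions $T$ and $\Tt$, without shift summands, which have null equivalent characteristic functions but are not unitarily equivalent.
\begin{enumerate}
\item[\textup{(a)}] $T$ has corank $c$ and defect $c+1$, where $c\geq N_{m,n}-1$ is any given integer. Here $\Tt$ can be taken of finite defect, with $\ker\Phi_{\Tt}(z)=\ker\Phi_T(z)\tau$ at every $z\in\B$.
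\item[\textup{(b)}] $T$ and $\Tt$ have corank zero and infinite defect.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{eq-norm}, for $f\in\bH_m(\cld)$ the function $s\mapsto\int\|f(s\zeta)\|^2d\nu$ is of class $C^j$ on $[0,1]$. Moreover, $\|f\|_m^2$ is a fixed linear combination of its derivatives of orders $0,\ldots,j$ at $s=1$. Hence, for $f\in\bH_m(\cld)$ and $g\in\bH_m(\tilde\cld)$,
\begin{equation}\label{eq-crit}
\|f(z)\|^2-\|g(z)\|^2=O((1-|z|)^{j+1})\quad\Longrightarrow\quad\|f\|_m=\|g\|_m.
\end{equation}
Given a real power series $\varphi(\lambda)=\sum a_k\lambda^k$ with $a_0>0$, let $f^\pm$ be the column of the functions $\sqrt{|a_{|\alpha|}|\rho_1(\alpha)}\,z^\alpha$ with $\pm a_{|\alpha|}>0$. Then $f^+(0)\neq0$, $f^-(0)=0$, and
\begin{equation}\label{eq-fpm}
\la f^+(z),f^+(w)\ra-\la f^-(z),f^-(w)\ra=\varphi(\la z,w\ra).
\end{equation}

(a) Take $\varphi(\lambda)=(1-\lambda)^{j+1}$. One of the columns $f^\pm$ consists of the monomials of degrees $j,j-2,\ldots$, and so has exactly $N_{m,n}$ entries. Call it $f$, and call the other $g$. Append to both columns the same $c+1-N_{m,n}$ entries $z_1^{j+2},z_1^{j+3},\ldots$. Let $\cls$ and $\tilde\cls$ be the submodules generated by $z_1f$ and $z_1g$. By \eqref{eq-crit} and \eqref{eq-fpm}, the rule $uz_1f\mapsto uz_1g$, for polynomials $u$, extends to a unitary module map $U:\cls\to\tilde\cls$. Lemma \ref{lem-real} gives tuples $T$ and $\Tt$ with null equivalent characteristic functions, and $T$ has defect $c+1$ and corank $c$.

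Passing to locally uniform limits, we see that every $h\in\cls$ has the form $uz_1f$ with $u$ analytic, and that $Uh=uz_1g$. Neither $f$ nor $g$ has a zero off $\{z_1=0\}$. So $h$ and $Uh$ have the same zeros, and the null spaces agree at every point.

(b) Take $\varphi(\lambda)=\exp(-(1-\lambda)^{-1/2})$. This function is smooth on the closed disc and vanishes to infinite order at $1$. Its Taylor coefficients decay faster than any power, so all derivatives of $f^\pm$ have finite $\|\cdot\|_m$-norm. Both signs occur infinitely often among the $a_k$, since $\sum a_ku(k)=0$ for every polynomial $u$. Let $\cls^\pm$ be generated by $z_1f^\pm$ and all $z_1^2\partial^\gamma f^\pm$, $\gamma\in\Zp$. Let $h^+$ and $h^-$ be corresponding finite polynomial combinations of these generators. By \eqref{eq-fpm}, $\|h^+(z)\|^2-\|h^-(z)\|^2$ is a finite sum of polynomials times derivatives of $\varphi$ at $|z|^2$. So by \eqref{eq-crit}, $h^+\mapsto h^-$ extends to a unitary module map, and Lemma \ref{lem-real} applies. If $w_1\neq0$ and $e\perp\cls^\pm(w)$, then all derivatives of $\la f^\pm,e\ra$ vanish at $w$, so $e=0$. Thus both coranks are zero.

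In both cases the entries of each column are non-zero multiples of distinct monomials. So its values span a dense subspace, and there are no shift summands. In both cases exactly one of the two submodules contains a function vanishing to order exactly one at the origin. So no constant unitary maps one onto the other, and $T\not\cong\Tt$ by Theorem \ref{thm-BDS}.
\end{proof}

In (a), the corank of $\Tt$ is in general larger than that of $T$. We do not determine the threshold for the different problem in which both coranks are bounded in advance.

We close with the case $m=1$. Here $\Phi_T$ differs only by zero columns from the characteristic function $\Theta_T$ of the row contraction $T$ introduced in \cite{BES} (see \cite[Section 6]{BDS}). So $M_{\Theta_T}$ is also a partial isometry onto $\cls_T$, and \eqref{eq-U} applies to it. If $\Theta_T\neq0$ and the defect is finite, then the corank is smaller than the defect. Theorem \ref{thm-main} therefore gives the following.

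\begin{Corollary}
Let $n\geq2$, and let $T$ and $\Tt$ be pure commuting row contractions without shift summands. Suppose that
\[
\operatorname{rank}\Big(I-\sum_iT_iT_i^*\Big)<N_{1,n}.
\]
Then $T\cong\Tt$ if and only if there is a unitary $\tau$ with $\ker\Theta_{\Tt}(z)=\ker\Theta_T(z)\tau$ for all $z$ in a non-empty open set.
\end{Corollary}

For $n=2,3,4,5$, the numbers $N_{1,n}$ are $2,7,24,86$.

\end{document}
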